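\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage[round]{natbib}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{thmtools, thm-restate}
\usepackage{setspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Dn}{\mathord{\Downarrow}}
\newcommand{\RO}{\mathcal{RO}(\Omega,\sqsubseteq)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\onehalfspacing

\title{A short proof of the representation theorem for\\ epistemic awareness algebras}
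\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of [W.~H.~Holliday, A partial-state space model of unawareness, arXiv:2412.00897] represents a Boolean algebra with awareness, knowledge, and belief operators by three correspondences on its poset of proper filters. We give a short proof, for the same correspondences and without the Axiom of Choice. The idea is to let knowledge and belief act on ideals. One identity about ideals then replaces the three separate constructions in the original argument. The identity also shows that the theorem needs a correction. Holliday's definition of a frame asks that the events be closed under \textit{implicit} knowledge and belief. His proof does not check this clause, and we give an algebra that no frame satisfying the clause represents. We prove every other assertion of the theorem, for all algebras, with closure under explicit knowledge and belief in place of that clause. We also determine exactly when the clause can be retained.
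\end{abstract}

\section{Introduction}\label{Intro}

An agent can fail to know an event because her information does not settle it, or because the event has never occurred to her. Models of unawareness aim to keep these two failures apart. In the model of \citet{Holliday2024}, states are partial and are ordered by refinement, and one correspondence lists the states that the agent can entertain. Two more correspondences determine what she knows and believes \textit{implicitly}. As in \citealt{Fagin1988}, she knows or believes an event \textit{explicitly} when she does so implicitly and is also aware of it.

The case for the generality of this model rests on a representation theorem (\citealt[Thm.~4.6]{Holliday2024}). From a Boolean algebra with operators for awareness, explicit knowledge, and explicit belief, one builds a frame whose states are the proper filters. The theorem says that the algebra of events of this frame is a copy of the given algebra. The difficulty is that explicit knowledge is not monotonic, since an agent may be unaware of a consequence of something she knows. In the original proof this difficulty arises three times: in checking a refinability condition, in checking that beliefs are consistent, and in checking that the operators are preserved. Each time, a filter is built for the purpose and shown to be proper by expanding a meet of joins over a set of choice functions.

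In this paper, we deal with the difficulty once. For an ideal $J$, let $\widehat J$ be the set of proper filters that meet $J$. If $\Box$ is knowledge or belief, let $\Box J$ be the ideal generated by $\{\Box a\mid a\in J\}$. This operation on ideals is monotonic even though $\Box$ is not, and the corresponding implicit operator $\bL$ of the frame satisfies
\[\bL(\widehat J)=\widehat{\Box J}.\]
The proof of this identity takes a few lines, and the three steps above follow from it by three choices of $J$. The awareness conditions likewise reduce to one observation: the elements of which the agent is aware at a state form a subalgebra.

The identity also reveals an error in the statement of the theorem. It shows that implicit knowledge of an event is given by an ideal, which need not be principal and so need not define an event. But clause 3 of Holliday's Definition 3.9 requires that the events of a frame be closed under the implicit operators. His proof establishes closure only under the explicit ones, and we show that the stronger requirement can fail for the filter frame and for every other frame (Theorem~\ref{Implicit}). So the theorem cannot be proved exactly as printed. Our Theorem~\ref{Main} proves all of it apart from this clause, with no added hypothesis on the operators, and it says exactly when the filter frame satisfies the clause as well.

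\subsection{Related work}

The closest work is \citealt{Holliday2024}, from which we take the definitions and the frame to be studied. We know of no other proof of its representation theorem, and we use none of its results. That frame adapts the filter frames for modal algebras in \citealt[\S~5.5]{Holliday2025}. The Boolean facts in our Lemma~\ref{Boolean} are known, including the use of ideals to name regular open sets of filters (see \citealt[\S\S~3, 8]{BH2020}). We prove them to keep the argument complete.

Ideal-valued modal operators are due to \citet{Celani2001}, who calls them \textit{quasi-modal operators} (see \citealt{Celani2026} for their relation to subordination algebras, and \citealt{Massas2022} for a choice-free duality for de Vries algebras). The map sending $b$ to the ideal generated by $\{\Box a\mid a\leq b\}$ is such an operator. Our Lemma~\ref{Key} is a version for proper filters of the existence lemma behind Celani's ultrafilter duality, which in turn extends the method of \citet{JT1951}. Our contribution is to see that Holliday's correspondences come from these operators, and to derive his theorem from that fact.

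Finally, the recovery of implicit from explicit knowledge has been studied in other settings. \citet{VQ2013} obtains it by closing explicit knowledge under consequence, which is also the idea behind the filter $N$ in our proof of Lemma~\ref{Key}. \citet{BS2024} show how to add implicit knowledge to the unawareness structures of \citet{HMS2006}. Theorem~\ref{Implicit} shows that on a given Boolean algebra of events this is not always possible.

\subsection{Organization}

Section~\ref{Prelim} fixes notation for posets and filters, and Section~\ref{Model} recalls the model. Section~\ref{Representation} states our results, and Section~\ref{Conclusion} concludes. Appendix~\ref{ImplicitAppendix} treats the implicit closure clause. The whole proof of the representation theorem is in Appendix~\ref{Proofs}, which does not depend on Appendix~\ref{ImplicitAppendix}.

\section{Preliminaries}\label{Prelim}

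Let $(\Omega,\sqsubseteq)$ be a poset, and read $\omega'\sqsubseteq\omega$ as ``$\omega'$ refines $\omega$.'' We write $\dn\omega$ for the set of refinements of $\omega$ and $\max(E)$ for the set of maximal elements of $E\subseteq\Omega$. The set $E$ is \textit{regular open} if it satisfies:
\begin{itemize}
\item \textit{persistence}: every refinement of a member of $E$ is in $E$;
\item \textit{refinability}: every $\omega\notin E$ has a refinement with no refinement in $E$.
\end{itemize}
We use the classical fact that the regular open sets, ordered by inclusion, form a complete Boolean algebra $\RO$, in which arbitrary meets are intersections and the complement of $E$ is $\neg E=\{\omega\mid \dn\omega\cap E=\varnothing\}$ (see \citealt[Ch.~1]{Takeuti1973}).

Now let $\mathbb{B}$ be a Boolean algebra with operations $\sqcap,\sqcup,\neg$. We always assume $0\neq 1$.\footnote{This is tacit in \citealt{Holliday2024}: the one-element algebra has no proper filters, whereas a frame has at least one state.} A \textit{filter} is a nonempty upward closed set closed under $\sqcap$, and it is \textit{proper} if it omits $0$. An \textit{ideal} is a nonempty downward closed set closed under $\sqcup$. The \textit{principal} filter and ideal of $a$ are $\Up a=\{b\mid a\leq b\}$ and $\Dn a=\{b\mid b\leq a\}$. The operation $X\mapsto X^\neg=\{\neg x\mid x\in X\}$ exchanges filters and ideals.

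The \textit{filter poset} of $\mathbb{B}$ is the set $\Omega$ of proper filters, with $F\sqsubseteq G$ when $F\supseteq G$. For an element $a$ and an ideal $J$, put
\[\widehat a=\{F\in\Omega\mid a\in F\}\qquad\mbox{and}\qquad \widehat J=\{F\in\Omega\mid F\cap J\neq\varnothing\}.\]
Thus $\widehat{\Dn a}=\widehat a$.

\begin{restatable}{lemma}{BooleanLem}\label{Boolean} Let $(\Omega,\sqsubseteq)$ be the filter poset of $\mathbb{B}$, and let $J$ be an ideal.
\begin{enumerate}
\item If a filter $G$ is disjoint from $J$, then some proper filter includes $G\cup J^\neg$.
\item $\widehat J$ is regular open.
\item If $a\neq 0$, then $\widehat a=\dn\Up a$, so $\max(\widehat a)=\{\Up a\}$.
\item The map $a\mapsto\widehat a$ is a Boolean embedding of $\mathbb{B}$ into $\RO$.
\end{enumerate}
\end{restatable}

\section{Model}\label{Model}

We recall Definitions 3.1 and 3.9 of \citealt{Holliday2024}, setting apart the clause discussed in Section~\ref{Intro}.

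\subsection{Awareness}

\begin{definition}\label{AwareFrame} A \textit{possibility frame with awareness} $(\Omega,\sqsubseteq,\cE,\cA)$ consists of a poset with a greatest element $m$, a Boolean subalgebra $\cE$ of $\RO$, and a map $\cA:\Omega\to\wp(\Omega)$, subject to the following for all $\omega,\nu\in\Omega$ and $E,E'\in\cE$:
\begin{enumerate}
\item quasi-principality: each member of $E$ refines a member of $\max(E)$;
\item nonvacuity: $m\in\cA(\omega)$;
\item expressibility: $\nu\in\cA(\omega)$ implies $\dn\nu\in\cE$;
\item awareness persistence and refinability: the set $\{\omega'\mid\nu\in\cA(\omega')\}$ is regular open;
\item joinability: if $\cA(\omega)$ contains $\nu$ and includes both $\max(E\cap\dn\nu)$ and $\max(E'\cap\dn\nu)$, then it includes $\max((E\sqcup E')\cap\dn\nu)$;
\item $\cE$ contains the set
\[\bA(E)=\{\omega\mid \forall\omega'\sqsubseteq\omega\;\forall\nu\in\cA(\omega')\colon \max(E\cap\dn\nu)\cup\max(\neg E\cap\dn\nu)\subseteq\cA(\omega')\}.\]
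\end{enumerate}
The frame is \textit{standard} if $\omega\in\bA(\dn\nu)$ whenever $\nu\in\cA(\omega)$.
\end{definition}

\subsection{Knowledge, belief, and awareness}

Any $\cR:\Omega\to\wp(\Omega)$ determines an \textit{implicit} operator $\bL_\cR(E)=\{\omega\mid\cR(\omega)\subseteq E\}$. Given correspondences $\cK$ for knowledge and $\cB$ for belief, the \textit{explicit} operators are
\[\mathbf{K}(E)=\bL_\cK(E)\cap\bA(E)\qquad\mbox{and}\qquad\mathbf{B}(E)=\bL_\cB(E)\cap\bA(E).\]

\begin{definition}\label{EpFrame} An \textit{explicit frame} $\mathscr{F}=(\Omega,\sqsubseteq,\cE,\cA,\cK,\cB)$ is a possibility frame with awareness, together with maps $\cK,\cB:\Omega\to\wp(\Omega)$, such that $\cE$ is closed under $\mathbf{K}$ and $\mathbf{B}$ and the following hold for $\cR\in\{\cK,\cB\}$ and all $\omega,\omega',\nu\in\Omega$:
\begin{itemize}
\item[(a)] $\cR$-monotonicity: $\omega'\sqsubseteq\omega$ implies $\cR(\omega')\subseteq\cR(\omega)$;
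\item[(b)] $\cR$-regularity: $\cR(\omega)$ is regular open;
\item[(c)] $\cR$-refinability: if $\nu\in\cR(\omega)$, then $\omega$ has a refinement $\mu$ such that $\cR(\mu')$ meets $\dn\nu$ for all $\mu'\sqsubseteq\mu$;
\item[(d)] epistemic factivity: $\omega\in\cK(\omega)$;
\item[(e)] doxastic consistency: $\cB(\omega)\neq\varnothing$;
\item[(f)] doxastic inclusion: $\cB(\omega)\subseteq\cK(\omega)$.
\end{itemize}
Its algebra is $\mathscr{F}^+=((\cE,\subseteq),\bA,\mathbf{K},\mathbf{B})$. An \textit{epistemic possibility frame} is an explicit frame that also satisfies \textit{implicit closure}: $\cE$ is closed under $\bL_\cK$ and $\bL_\cB$.
\end{definition}

Implicit closure entails closure under $\mathbf{K}$ and $\mathbf{B}$, so epistemic possibility frames in this sense are exactly Holliday's.

\section{Representation}\label{Representation}

The algebras to be represented and their frames are those of \citealt[Defs.~4.1, 4.5]{Holliday2024}.

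\begin{definition}\label{Algebra} An \textit{epistemic awareness algebra} $\mathbb{A}=(\mathbb{B},A,K,B)$ is a Boolean algebra with three unary operations obeying the following laws, where $\Box$ is either $K$ or $B$:
\begin{itemize}
\item tautology, symmetry, and agglomeration: $A1=1$, $A\neg a=Aa$, and $Aa\sqcap Ab\leq A(a\sqcap b)$;
\item necessitation and $\Box$-agglomeration: $K1=1$ and $\Box a\sqcap\Box b\leq\Box(a\sqcap b)$;
\item awareness-restricted monotonicity: $\Box a\sqcap Ab\leq\Box b$ whenever $a\leq b$;
\item factivity and consistency: $Ka\leq a$ and $B0=0$;
\item entailment: $Ka\leq Ba\leq Aa$.
\end{itemize}
\end{definition}

From now on $(\Box,\cR)$ stands for either $(K,\cK)$ or $(B,\cB)$.

\begin{definition}\label{FilterFrame} The \textit{filter frame} $\mathbb{A}_+$ is the filter poset $(\Omega,\sqsubseteq)$ of $\mathbb{B}$, equipped with $\cE=\{\widehat a\mid a\in\mathbb{B}\}$ and
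\begin{align*}
\cA(F)&=\{\Up c\mid c\neq 0\mbox{ and }Ac\in F\},\\
\cR(F)&=\{H\in\Omega\mid a_1\sqcup\dots\sqcup a_n\in H\mbox{ whenever }\Box a_1\sqcup\dots\sqcup\Box a_n\in F\}.
\end{align*}
\end{definition}

For an ideal $J$, recall that $\Box J$ is the ideal generated by $\{\Box a\mid a\in J\}$. So a filter meets $\Box J$ just when it contains $\Box a_1\sqcup\dots\sqcup\Box a_n$ for some $a_1,\dots,a_n\in J$. Our proof rests on the following identity.

\begin{restatable}{lemma}{KeyLem}\label{Key} In $\mathbb{A}_+$, we have $\bL_\cR(\widehat J)=\widehat{\Box J}$ for every ideal $J$.
\end{restatable}

\noindent Taking $J=\{0\}$ will give doxastic consistency, $J=H^\neg$ will give $\cR$-refinability, and $J=\Dn b$ will give the preservation of $\Box$. The result is the representation theorem.

\begin{restatable}{theorem}{MainThm}\label{Main} Let $\mathbb{A}$ be any epistemic awareness algebra.
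\begin{enumerate}
\item $\mathbb{A}_+$ is a standard explicit frame.
\item $a\mapsto\widehat a$ is an isomorphism of $\mathbb{A}$ onto $(\mathbb{A}_+)^+$.
\item $\mathbb{A}_+$ satisfies implicit closure if and only if all the ideals $K\Dn b$ and $B\Dn b$ are principal.
\end{enumerate}
\end{restatable}

Holliday's Theorem 4.6 consists of parts 1 and 2, with ``epistemic possibility frame'' for ``explicit frame.'' By part 3, that wording is correct for all finite algebras, for example. To describe what happens in general, call operations $L_K,L_B$ on $\mathbb{B}$ an \textit{implicit pair} for $\mathbb{A}$ if both preserve $1$ and $\sqcap$, and for all $a$,
\[L_Ka\leq a,\qquad L_B0=0,\qquad L_Ka\leq L_Ba,\qquad \Box a=L_\Box a\sqcap Aa.\]

\begin{theorem}\label{Implicit} Let $\mathbb{A}$ range over epistemic awareness algebras.
\begin{enumerate}
\item $\mathbb{A}$ is isomorphic to the algebra of some epistemic possibility frame if and only if it has an implicit pair. The frame can then be taken to be standard.
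\item Some countable $\mathbb{A}$ has no implicit pair.
\item If $\mathbb{B}$ is complete, then $\mathbb{A}$ has an implicit pair. Every $\mathbb{A}$ embeds into the algebra of a standard epistemic possibility frame.
\end{enumerate}
\end{theorem}

\noindent Thus no change of construction restores the printed statement. To cover all algebras, one can either relax implicit closure to explicit closure or relax isomorphism to embedding.

\section{Conclusion}\label{Conclusion}

The filter frame represents every epistemic awareness algebra because explicit knowledge and belief extend to well-behaved implicit operators on ideals. With several agents, the same proof applies to each agent in turn, since the poset and the events depend only on $\mathbb{B}$. A natural next question is which introspection axioms guarantee an implicit pair, so that implicit knowledge can be represented without adding new events.

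\appendix

\section{Implicit closure}\label{ImplicitAppendix}

Here we prove Theorem~\ref{Implicit}.

\subsection{Implicit pairs}

\begin{proof}[Proof of part 1] In an epistemic possibility frame, $\bL_\cK$ and $\bL_\cB$ are operations on $\cE$ that preserve $\Omega$ and $\cap$. By (d)--(f) of Definition~\ref{EpFrame} and the definition of the explicit operators, they form an implicit pair.

Conversely, let $L_K,L_B$ be an implicit pair for $\mathbb{A}$. Then $\mathbb{A}'=(\mathbb{B},\top,L_K,L_B)$ is an epistemic awareness algebra, where $\top$ has constant value $1$. By Theorem~\ref{Main}, $\bA$ has constant value $\Omega$ in $\mathbb{A}'_+$, and so $\bL_\cR(\widehat b)=\widehat{L_\Box b}$ there. The frames $\mathbb{A}_+$ and $\mathbb{A}'_+$ share their poset and events. Take $\cA$ from the first and $\cK,\cB$ from the second. Since (a)--(f) do not mention $\cA$, the result is a standard epistemic possibility frame. In it, $\bA(\widehat b)=\widehat{Ab}$ and $\bL_\cR(\widehat b)\cap\bA(\widehat b)=\widehat{L_\Box b}\cap\widehat{Ab}=\widehat{\Box b}$.
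\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of part 2] Let $P$ be the set of positive integers, and let $\mathbb{B}$ be the subalgebra of $\wp(\mathbb{Z})$ generated by $P$ and the singletons. Each member of $\mathbb{B}$ meets $P$ in a finite or cofinite subset of $P$. Define an involution $\sigma$ by $\sigma(n)=n$ for even $n$ and $\sigma(n)=-n$ for odd $n$. Let
\[A\varnothing=A\mathbb{Z}=K\mathbb{Z}=\mathbb{Z},\qquad A\{n\}=A(\mathbb{Z}\setminus\{n\})=\{\sigma(n)\}\mbox{ for all }n,\qquad K\{n\}=\{n\}\mbox{ for even }n.\]
Let all other values of $A$ and $K$ be $\varnothing$, and let $B=K$.

For each $k\in\mathbb{Z}$, the family $\{a\mid k\in Aa\}$ is the four-element subalgebra generated by $\{\sigma(k)\}$. The family $\{a\mid k\in Ka\}$ is $\{\{k\},\mathbb{Z}\}$ for even $k$ and $\{\mathbb{Z}\}$ for odd $k$. In either case it is a filter of that subalgebra, and all its members contain $k$. Hence every law of Definition~\ref{Algebra} holds at every point $k$.

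Suppose that $L:\mathbb{B}\to\mathbb{B}$ is monotonic and $Ka=La\cap Aa$ for all $a$, as would be true of $L_K$ in an implicit pair. If $n\in P$ is even, then $n\in K\{n\}\subseteq L\{n\}\subseteq LP$. If $n\in P$ is odd, put $c=\mathbb{Z}\setminus\{-n\}$. Then $n\in Ac$ and $n\notin Kc$, so $n\notin Lc$, and since $P\subseteq c$, we get $n\notin LP$. Thus $LP\cap P$ is the set of positive even integers, contradicting $LP\in\mathbb{B}$.
\end{proof}

\subsection{Complete algebras}

\begin{proof}[Proof of part 3] If $\mathbb{B}$ is complete, put $L_\Box b=\bigsqcup_{a\leq b}\Box a$. This operation is monotonic and preserves $1$. Meets distribute over arbitrary joins in a complete Boolean algebra, so $\Box$-agglomeration gives $L_\Box b\sqcap L_\Box c\leq L_\Box(b\sqcap c)$, and awareness-restricted monotonicity gives $L_\Box b\sqcap Ab\leq\Box b$. The reverse of the last inequality and the remaining conditions on an implicit pair follow directly from entailment, factivity, and consistency.

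For arbitrary $\mathbb{A}$, use Lemma~\ref{Boolean}.4 to view $\mathbb{B}$ as a subalgebra of a complete algebra. Extend $A$, $K$, and $B$ by giving them value $0$ outside $\mathbb{B}$. The laws of Definition~\ref{Algebra} still hold: in an instance with $a$ or $b$ outside $\mathbb{B}$, each inequality has left side $0$, and symmetry reads $0=0$. Now apply the previous paragraph and part 1 to the extended algebra.
\end{proof}

\section{Proofs}\label{Proofs}

The laws of Definition~\ref{Algebra} appear in bold where they are used.

\BooleanLem*

\begin{proof} For 1, the elements lying above $g\sqcap\neg x$ for some $g\in G$ and $x\in J$ form a filter including $G\cup J^\neg$. It is proper, since $g\sqcap\neg x=0$ would give $g\leq x$ and hence $x\in G\cap J$. For 2, persistence is clear. Refinability follows from 1, since no proper filter including $J^\neg$ meets $J$. Part 3 holds because $a\in F$ just when $F\supseteq\Up a$.

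For 4, clearly $\widehat 1=\Omega$ and $\widehat{a\sqcap b}=\widehat a\cap\widehat b$. If $\neg a\in F$, then no refinement of $F$ contains $a$. If $\neg a\notin F$, then some refinement does, by 1 with $J=\Dn\neg a$. So $\widehat{\neg a}=\neg\widehat a$. This homomorphism is injective since $\widehat a\neq\varnothing$ for $a\neq 0$.
\end{proof}

\KeyLem*

\begin{proof} Fix $F\in\Omega$, and let
\[N=\{b\mid \Box a_1\sqcup\dots\sqcup\Box a_n\in F\mbox{ for some }a_1,\dots,a_n\leq b\}.\]
This set is upward closed, and it contains $1$ by \textbf{necessitation} and \textbf{entailment}. It is closed under meets, since \textbf{$\Box$-agglomeration} gives
\[\Big(\bigsqcup_i\Box a_i\Big)\sqcap\Big(\bigsqcup_j\Box c_j\Big)=\bigsqcup_{i,j}(\Box a_i\sqcap\Box c_j)\leq\bigsqcup_{i,j}\Box(a_i\sqcap c_j).\]
So $N$ is a filter. By definition, $\cR(F)$ consists of the proper filters including $N$, and $N$ meets $J$ just when $F$ meets $\Box J$. If $N$ meets $J$, then so does every member of $\cR(F)$. If not, then $N$ is proper and is itself a member of $\cR(F)$ outside $\widehat J$. Hence $\cR(F)\subseteq\widehat J$ if and only if $F\in\widehat{\Box J}$.
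\end{proof}

\MainThm*

\begin{proof} By Lemma~\ref{Boolean}, $\cE$ is a quasi-principal subalgebra of $\RO$, and $a\mapsto\widehat a$ is a Boolean isomorphism onto it. The greatest state is $m=\Up 1$.

\medskip\noindent\textit{Awareness.} By \textbf{tautology}, \textbf{symmetry}, and \textbf{agglomeration}, $S_F=\{a\mid Aa\in F\}$ is a subalgebra of $\mathbb{B}$, and $\cA(F)$ consists of the filters $\Up c$ with $0\neq c\in S_F$. For any $c\neq 0$, the set $\widehat a\cap\dn\Up c=\widehat{a\sqcap c}$ has greatest element $\Up(a\sqcap c)$, or is empty if $a\sqcap c=0$. Therefore
\begin{equation}\max(\widehat a\cap\dn\Up c)\subseteq\cA(F)\quad\mbox{if and only if}\quad a\sqcap c\in S_F.\label{Max}\end{equation}
Nonvacuity holds since $1\in S_F$, and expressibility since $\dn\Up c=\widehat c$. The set $\{F\mid H\in\cA(F)\}$ is $\widehat{Ac}$ if $H=\Up c$ and is empty if $H$ is not principal, so it is regular open. By (\ref{Max}), joinability follows from the closure of $S_F$ under joins, as $(a\sqcup b)\sqcap c=(a\sqcap c)\sqcup(b\sqcap c)$.

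Again by (\ref{Max}), $F\in\bA(\widehat a)$ means that $a\sqcap c$ and $\neg a\sqcap c$ are in $S_{F'}$ for all $F'\sqsubseteq F$ and all nonzero $c\in S_{F'}$. This holds if $a\in S_F$, since $S_F\subseteq S_{F'}$. Conversely, it implies $a\in S_F$ on taking $F'=F$ and $c=1$. Thus $\bA(\widehat a)=\widehat{Aa}$. In particular, $\cE$ is closed under $\bA$. The frame is standard, since $\Up c\in\cA(F)$ gives $F\in\widehat{Ac}=\bA(\dn\Up c)$.

\medskip\noindent\textit{Knowledge and belief.} Conditions (a), (b), (d), and (f) can be read off Definition~\ref{FilterFrame}: a larger $F$ imposes more constraints on $H$; each $\cR(F)$ is an intersection of sets of the form $\widehat a$; \textbf{factivity} gives $F\in\cK(F)$; and \textbf{entailment} gives $\cB(F)\subseteq\cK(F)$. For the rest, we apply Lemma~\ref{Key} to three ideals.
\begin{itemize}
\item $J=\{0\}$. Here $\widehat J=\varnothing$, and $BJ=J$ by \textbf{consistency}. So $\bL_\cB(\varnothing)=\varnothing$, which is (e).

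\item $J=H^\neg$, where $H\in\cR(F)$. As $H$ is proper, $H\notin\widehat J$. So $F$ lies outside $\bL_\cR(\widehat J)=\widehat{\Box J}$. This set is regular open, so $F$ has a refinement $F'$ with no refinement in it. That is, for each $F''\sqsubseteq F'$, some $G\in\cR(F'')$ is disjoint from $J$. By Lemma~\ref{Boolean}.1, some proper filter includes $G\cup H$. It refines $H$, and it lies in $\cR(F'')$ by (b). This proves (c).

\item $J=\Dn b$. A state $F$ is in $\bL_\cR(\widehat b)\cap\bA(\widehat b)$ just when it contains $Ab$ and some $\bigsqcup_i\Box a_i$ with all $a_i\leq b$. If $\Box b\in F$, this holds by \textbf{entailment}. Conversely, it implies $\Box b\in F$, since $Ab\sqcap\bigsqcup_i\Box a_i=\bigsqcup_i(\Box a_i\sqcap Ab)\leq\Box b$ by \textbf{awareness-restricted monotonicity}. Thus $\mathbf{K}(\widehat b)=\widehat{Kb}$ and $\mathbf{B}(\widehat b)=\widehat{Bb}$, and $\cE$ is closed under both operators.
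\end{itemize}
This proves parts 1 and 2.

For part 3, an ideal $I$ is determined by $\widehat I$, since a nonzero $x$ is in $I$ just when $\Up x\in\widehat I$. Hence $\widehat I\in\cE$ if and only if $I$ is principal. Apply this to $\bL_\cR(\widehat b)=\widehat{\Box\Dn b}$.
\end{proof}

\end{document}
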